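\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\title[Eigenvalues for a local--nonlocal $p$-Laplacian]{Eigenvalues for a local--nonlocal $p$-Laplacian and their limit as $p\to\infty$: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the results of Del Pezzo, Ferreira and Rossi on the Dirichlet problem
\[
-\Delta_pu-\Delta_{J,p}u=\lambda|u|^{p-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega,
\]
where $\Delta_{J,p}$ is a nonlocal $p$-Laplacian with a continuous, compactly supported kernel. Their main theorem computes the limit of $\lambda_1(p)^{1/p}$ as $p\to\infty$, in four geometric regimes, and shows that the eigenfunctions converge along a subsequence.

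We obtain all regimes at once from one explicit function of the distance to the boundary, which dominates every competitor in the limit problem. We also derive the limit equation directly from the weak formulation, and we find an unbounded sequence of eigenvalues without minimax theory.
\end{abstract}

\maketitle

\section{Introduction}

Much is known about the bottom of the Dirichlet spectrum of $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ in a bounded domain. The first eigenvalue is simple and isolated, and minimax methods produce an unbounded sequence of further eigenvalues; see \cite{GP,Li}. Juutinen, Lindqvist and Manfredi \cite{JLM} showed that the $p$-th root of the first eigenvalue tends to the reciprocal of the inradius as $p\to\infty$, and they found the equation solved by limits of eigenfunctions.

For nonlocal operators, the corresponding fractional theory is developed in \cite{LL}, and integrable kernels are the subject of \cite{AMRT}. The sum of $\Delta_p$ and an operator with an integrable kernel was considered by Del Pezzo, Ferreira and Rossi \cite{DFR}. Later, Goel and Sreenadh \cite{GS} studied its second eigenvalue, and Buccheri, da Silva and de Miranda \cite{BSM} treated the limit $p\to\infty$ for a related system with fractional kernels.

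Our aim is to give simpler proofs of the theorems of \cite{DFR}. They concern the problem
\begin{equation}\label{EP}
\begin{cases}
-\Delta_pu-\Delta_{J,p}u=\lambda|u|^{p-2}u&\text{in }\Omega,\\
u=0&\text{in }\Omega^c=\R^N\setminus\Omega,
\end{cases}
\end{equation}
where $p\ge2$, $\Omega$ is a bounded connected open set of class $C^{1,\alpha}$, and, with $\Phi_p(\xi)=|\xi|^{p-2}\xi$,
\[
\Delta_{J,p}u(x)=2\int_{\R^N}J(x-y)\,\Phi_p(u(y)-u(x))\,dy.
\]
The kernel $J$ is continuous and radial, has integral one, is positive for $|x|<R_J$ and vanishes for $|x|\ge R_J$.

All functions are extended by zero outside $\Omega$. In particular, $W^{1,\infty}_0(\Omega)$ consists of the Lipschitz functions on $\R^N$ that vanish in $\Omega^c$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set
\begin{align*}
\mathcal H(u,v)={}&\int_\Omega\Phi_p(\nabla u)\cdot\nabla v\,dx\\
&+\iint_{\R^{2N}}J(x-y)\,\Phi_p(u(x)-u(y))\,(v(x)-v(y))\,dx\,dy.
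\end{align*}
A nonzero $u\in W^{1,p}_0(\Omega)$ is an eigenfunction with eigenvalue $\lambda$ if $\mathcal H(u,v)=\lambda\int_\Omega\Phi_p(u)v$ for all $v\in W^{1,p}_0(\Omega)$. Let
\[
E_p(u)=\mathcal H(u,u),\qquad
\lambda_1(p)=\inf_{u\in W^{1,p}_0(\Omega)\setminus\{0\}}\frac{E_p(u)}{\|u\|_p^p}.
\]

\begin{theorem}\label{T1}
The number $\lambda_1(p)$ is the least eigenvalue of \eqref{EP}. It is simple and isolated, and its eigenfunctions have a strict constant sign in $\Omega$. There is a sequence of eigenvalues increasing to $\infty$. Each eigenfunction lies in $C^{1,\beta}(\overline\Omega)$ for some $\beta\in(0,1)$.
\end{theorem}

We turn to the main theorem, which describes the limit $p\to\infty$. Put
\begin{gather*}
[u]_J=\sup_{|x-y|\le R_J}|u(x)-u(y)|,\qquad
E_\infty(u)=\max\{\|\nabla u\|_\infty,[u]_J\},\\
\Lambda=\inf_{u\in W^{1,\infty}_0(\Omega)\setminus\{0\}}\frac{E_\infty(u)}{\|u\|_\infty}.
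\end{gather*}
Let $d(x)=\operatorname{dist}(x,\Omega^c)$, let $R_\Omega=\max d$ be the inradius, and write $R_\Omega=K_\Omega R_J+b$ with $K_\Omega$ an integer and $0\le b<R_J$. From now on $u_p$ denotes a nonnegative eigenfunction for $\lambda_1(p)$ with $\|u_p\|_p=1$.

\begin{theorem}\label{T2}
We have
\begin{equation}\label{formula}
\lim_{p\to\infty}\lambda_1(p)^{1/p}=\Lambda=\frac1{\min\{R_\Omega,\ K_\Omega+b,\ K_\Omega+1\}}.
\end{equation}
Every sequence $p_n\to\infty$ has a subsequence along which $u_{p_n}$ converges uniformly to some $u_\infty\in W^{1,\infty}_0(\Omega)$, with $\|u_\infty\|_\infty=1$ and $E_\infty(u_\infty)=\Lambda$.
\end{theorem}

Formula \eqref{formula} contains the four cases listed in \cite{DFR}. Indeed, $R_\Omega\le K_\Omega+b$ if $K_\Omega=0$ or $R_J\le1$, and $R_\Omega\ge K_\Omega+b$ if $R_J>1$. Hence
\[
\frac1\Lambda=
\begin{cases}
\min\{R_\Omega,K_\Omega\}&\text{if }b=0,\\
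\min\{R_\Omega,K_\Omega+1\}&\text{if }K_\Omega=0\text{ or }R_J\le1,\\
K_\Omega+1&\text{if }R_J>1\text{ and }b\ge1,\\
K_\Omega+b&\text{if }R_J>1\text{ and }b<1.
\end{cases}
\]

The limit equation involves $\Delta_\infty u=\langle D^2u\nabla u,\nabla u\rangle$ and, with the notation $D_hu(x)=u(x+h)-u(x)$, the operators
\[
\mathcal L^+u(x)=\sup_{|h|\le R_J}D_hu(x),\qquad
\mathcal L^-u(x)=\inf_{|h|\le R_J}D_hu(x).
\]

\begin{theorem}\label{T3}
Every uniform limit of a sequence $u_{p_n}$ with $p_n\to\infty$ vanishes on $\partial\Omega$ and solves $\max\{M_1(u),M_2(u)\}=0$ in $\Omega$ in the viscosity sense, where
\begin{align*}
M_1(u)&=\min\{-\Lambda u-\mathcal L^-u,\ -\mathcal L^+u-\mathcal L^-u,\ -\mathcal L^-u-|\nabla u|\},\\
M_2(u)&=\min\{|\nabla u|-\Lambda u,\ -\Delta_\infty u,\ |\nabla u|-\mathcal L^+u,\ |\nabla u|+\mathcal L^-u\}.
\end{align*}
\end{theorem}

\begin{remark}
In \cite{DFR}, the value of $\Lambda$ is found by matching four lower bounds against three test functions built for the different regimes. We use only
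\begin{equation}\label{w}
w(x)=\min_{k=0,1,2,\dots}\big\{k+(d(x)-kR_J)_+\big\}.
\end{equation}
This is the least cost of leaving $\Omega$ from $x$ when walking costs one per unit length and each jump of length at most $R_J$ costs one. It is the largest function with $E_\infty\le1$, so it gives both bounds for $\Lambda$. It thus plays the role that $d$ has in the local problem; see \cite{JLM} and \cite[Proposition 3.1]{BK}.

For the convergence we keep the scheme of \cite{JLM}, a test function followed by compactness, but we pass to the limit in increments instead of gradients. This removes the weak limits in $W^{1,q}$, the diagonal argument and the second limit $q\to\infty$ used in \cite{DFR}. The proof of Theorem \ref{T2} is Section \ref{S4} together with Lemma \ref{norms}. It does not use Section \ref{S3}, nor the connectedness or smoothness of $\Omega$.
\end{remark}

\begin{remark}
Theorem \ref{T3} is reduced to comparing the growth rates of three sequences, with no theory of viscosity solutions at finite $p$. In Theorem \ref{T1}, isolation needs neither a bound on the measure of nodal sets nor Egorov's theorem. The higher eigenvalues need no genus, Palais--Smale condition or deformation lemma. The arguments for boundedness, positivity and simplicity are known ones, included for completeness and credited below. Besides textbook facts on Sobolev spaces, we quote only Lieberman's regularity theorem and the Borsuk--Ulam theorem, both for Theorem \ref{T1} alone.
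\end{remark}

\section{General tools}\label{S2}

\subsection{The energy}
The nonlocal part of $E_p(u)$ is at most $2^p\|u\|_p^p$, so $E_p^{1/p}$ is an equivalent norm on $W^{1,p}_0(\Omega)$. The functional $E_p$ is strictly convex and $C^1$, with $E_p'(u)=p\,\mathcal H(u,\cdot)$. By Rellich's theorem and weak lower semicontinuity, the sets $\{E_p\le c\}$ are compact in $L^p(\Omega)$. Therefore $\lambda_1(p)$ is positive and attained. Since $E_p(|u|)\le E_p(u)$, there is a nonnegative minimizer.

Differentiating the quotient shows that minimizers are eigenfunctions. Conversely, an eigenfunction $u$ with eigenvalue $\lambda$ has $E_p(u)=\lambda\|u\|_p^p$. So $\lambda_1(p)$ is the least eigenvalue, and its eigenfunctions are exactly the minimizers.

Let $u$ be an eigenfunction, $k\ge0$ and $v=(u-k)_+$. Then $v(x)-v(y)$ lies between $0$ and $u(x)-u(y)$, and $\Phi_p(\nabla u)\cdot\nabla v=|\nabla v|^p$. Hence
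\begin{equation}\label{trunc}
E_p(v)\le\mathcal H(u,v)=\lambda\int_{\{u>k\}}u^{p-1}v\,dx.
\end{equation}

\subsection{Regularity up to the boundary}
By the symmetry of $J$, an eigenfunction is a weak solution of the local equation
\begin{equation}\label{local}
-\Delta_pu=f\ \text{ in }\Omega,\qquad f=\lambda\Phi_p(u)+\Delta_{J,p}u.
\end{equation}
The function $f$ is bounded if $u$ is bounded, and continuous if $u\in C(\R^N)$. We shall use this special case of \cite[Theorem 1]{Lie}: \emph{if $\Omega$ is bounded and of class $C^{1,\alpha}$, $f\in L^\infty(\Omega)$, and $u\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$ solves $-\Delta_pu=f$ weakly, then $u\in C^{1,\beta}(\overline\Omega)$ for some $\beta\in(0,1)$.}

\subsection{Contact points}
The next lemma merges two standard steps (see \cite{JLM}): passing from weak to pointwise inequalities, and following a contact point along a convergent sequence.

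\begin{lemma}\label{contact}
Let $B$ be a ball centred at $x_0$, $p_n\ge2$ and $f_n\in C(\overline B)$. Suppose that $u_n\in W^{1,p_n}(B)\cap C(\overline B)$ solves $-\Delta_{p_n}u_n=f_n$ weakly in $B$, and that $u_n\to u$ uniformly. If $\psi\in C^2(\overline B)$, $\psi(x_0)=u(x_0)$ and $\psi>u$ in $\overline B\setminus\{x_0\}$, then there are points $x_n\to x_0$ such that
\[
-\Delta_{p_n}\psi(x_n)\le f_n(x_n)\quad\text{for large }n.
\]
If instead $\psi<u$ in $\overline B\setminus\{x_0\}$, the same holds with $\ge$.
\end{lemma}

\begin{proof}
Set $\delta_n=\sup_B|u_n-u|+1/n$ and $\eta_n=(u_n-\psi+\delta_n)_+$. The set $\{\eta_n>0\}$ contains $x_0$ and lies in $\{\psi-u<2\delta_n\}$, so it shrinks to $x_0$. For large $n$, then, $\eta_n\in W^{1,p_n}_0(B)$ and
\[
\int_B(f_n+\Delta_{p_n}\psi)\eta_n
=\int_{\{\eta_n>0\}}\big(\Phi_{p_n}(\nabla u_n)-\Phi_{p_n}(\nabla\psi)\big)\cdot(\nabla u_n-\nabla\psi)\ge0.
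\]
Hence $f_n+\Delta_{p_n}\psi\ge0$ at some $x_n\in\{\eta_n>0\}$. For the last claim, change all signs.
\end{proof}

\subsection{Norms with large exponents}

\begin{lemma}\label{norms}
Let $\mu\ne0$ be a finite Borel measure on $\R^m$ with compact support $S$. If $g_n\in C(S)$ converge uniformly to $g$ and $q_n\to\infty$, then $\|g_n\|_{L^{q_n}(\mu)}\to\max_S|g|$.
\end{lemma}

\begin{proof}
We have $\|g_n-g\|_{L^{q_n}(\mu)}\le\mu(S)^{1/q_n}\max_S|g_n-g|\to0$. Also $\|g\|_{L^{q_n}(\mu)}\to\|g\|_{L^\infty(\mu)}$, which equals $\max_S|g|$ because $g$ is continuous.
\end{proof}

\section{Eigenvalues for fixed $p$}\label{S3}

The lemmas of this section, with the first paragraphs of Section \ref{S2}, prove Theorem \ref{T1}. We begin with the level set argument of Ladyzhenskaya and Ural'tseva \cite[Chapter 2, Section 5]{LU}.

\begin{lemma}\label{reg}
Each eigenfunction $u$ belongs to $C^{1,\beta}(\overline\Omega)$ for some $\beta\in(0,1)$.
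\end{lemma}

\begin{proof}
Fix $q>p$ with $W^{1,p}_0(\Omega)\subset L^q(\Omega)$, and let $\theta=1/p-1/q$. For $k>0$ put $v=(u-k)_+$ and $a=a(k)=|\{u>k\}|$. The H\"older and Sobolev inequalities and \eqref{trunc} give
\[
\|v\|_p\le a^\theta\|v\|_q\le Ca^\theta\|u\|_{L^p(\{u>k\})}\le Ca^\theta\big(\|v\|_p+ka^{1/p}\big),
\]
with $C$ independent of $k$. For large $k$ we have $Ca^\theta\le1/2$, and so
\[
G(k):=\|v\|_1\le a^{1-1/p}\|v\|_p\le2Ck\,a^{1+\theta}.
\]
Now $G(k)=\int_k^\infty a(t)\,dt$. If $G$ never vanished, we would get $(G^{\theta/(1+\theta)})'\le-ck^{-1/(1+\theta)}$ for almost every large $k$, with $c>0$. This is impossible, since the right side is not integrable at infinity. So $u$ is bounded above, and likewise $-u$. Lieberman's theorem now applies to \eqref{local}.
\end{proof}

Positivity comes from the nonlocal term, as in \cite{DFR}.

\begin{lemma}\label{pos}
A nonnegative eigenfunction $u$ is positive in $\Omega$.
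\end{lemma}

\begin{proof}
Suppose $u(x_0)=0$ with $x_0\in\Omega$. Apply Lemma \ref{contact} to \eqref{local}, with the constant sequence $u_n=u$ and $\psi=-|x-x_0|^4$. In the limit,
\[
0=-\Delta_p\psi(x_0)\ge f(x_0)=2\int_{\R^N}J(x_0-y)u(y)^{p-1}\,dy.
\]
Thus $u=0$ near $x_0$. The zero set of $u$ is therefore open and closed in $\Omega$, and $u\equiv0$, a contradiction.
\end{proof}

\subsection{The least eigenvalue}
Let $u$ be an eigenfunction for $\lambda_1(p)$, with the sign chosen so that $u_+\not\equiv0$. By \eqref{trunc} with $k=0$, $u_+$ is a minimizer, and so it is positive in $\Omega$. This proves the statement on the sign. Simplicity follows from the next lemma, which rests on the Picone inequalities of \cite{AH,Am}.

\begin{lemma}\label{picone}
Every nonnegative eigenfunction $v$, whatever its eigenvalue $\lambda$, is a multiple of $u=u_p$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ let $V=v+\varepsilon$, $t=u/V$ and $\eta=u^p/V^{p-1}\in W^{1,p}_0(\Omega)$. By convexity,
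\[
\Pi_\varepsilon:=|\nabla u|^p-\Phi_p(\nabla v)\cdot\nabla\eta
=|\nabla u|^p-|t\nabla v|^p-p\,\Phi_p(t\nabla v)\cdot(\nabla u-t\nabla v)\ge0.
\]
The function $F(r,s)=|r|^p/s^{p-1}$, $s>0$, is convex and positively $1$-homogeneous, hence subadditive. If $v(x)>v(y)$, this gives $\eta(x)-\eta(y)\le F(u(x)-u(y),v(x)-v(y))$. By symmetry, for all $x,y$,
\[
\Phi_p(v(x)-v(y))\,(\eta(x)-\eta(y))\le|u(x)-u(y)|^p.
\]
Consequently
\[
\int_\Omega\Pi_\varepsilon\le E_p(u)-\mathcal H(v,\eta)=\lambda_1(p)-\lambda\int_\Omega(v/V)^{p-1}u^p.
\]
Since $v>0$ in $\Omega$, the right side tends to $\lambda_1(p)-\lambda\le0$ as $\varepsilon\to0$. By Fatou's lemma, $\lim_{\varepsilon\to0}\Pi_\varepsilon=0$ almost everywhere. Strict convexity yields $\nabla u=(u/v)\nabla v$, so $u/v$ is constant.
\end{proof}

\begin{lemma}
The eigenvalue $\lambda_1(p)$ is isolated.
\end{lemma}

\begin{proof}
Suppose that eigenvalues $\mu_n>\lambda_1(p)$ tend to $\lambda_1(p)$. By Lemma \ref{picone}, a corresponding eigenfunction changes sign. Let $y_n,z_n\ge0$ be its positive and negative parts, each normalized in $L^p$. By \eqref{trunc} with $k=0$, both have energy at most $\mu_n$. So both sequences are precompact in $L^p$, and each cluster point is a nonnegative normalized minimizer, that is, $u_p$. But $y_nz_n=0$, so $\|y_n-z_n\|_p^p=2$ for all $n$, a contradiction.
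\end{proof}

\subsection{Higher eigenvalues}
The map $T$ below is a normalized inverse iteration; its monotonicity is well known \cite{HL,Er}. The idea of combining such an iteration with Borsuk's theorem goes back to work of Buslaev and Tikhomirov \cite{BT} on one-dimensional problems. The Borsuk--Ulam theorem says that every odd continuous map from the sphere $S^m$ to $\R^m$ has a zero.

\begin{lemma}
The set of eigenvalues is unbounded.
\end{lemma}

\begin{proof}
Give $\mathcal C=\{E_p\le1\}$ the topology of $L^p$, in which it is compact. For $u\in\mathcal C\setminus\{0\}$ let $Tu$ maximize $\ell_u(v)=\int_\Omega\Phi_p(u)v$ over $v\in\mathcal C$. The maximum is positive, so it is attained only where $E_p=1$, and the maximizer is unique by strict convexity. Thus $T$ is odd. It is also continuous: if $u_n\to u\neq0$, every cluster point of $Tu_n$ maximizes $\ell_u$. By H\"older's inequality,
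\[
\|u\|_p^p=\ell_u(u)\le\ell_u(Tu)\le\|u\|_p^{p-1}\|Tu\|_p.
\]
So $\|Tu\|_p\ge\|u\|_p$, and equality forces $Tu=u$. In that case the Lagrange multiplier rule shows that $u$ is an eigenfunction with eigenvalue $\|u\|_p^{-p}$.

Assume that all eigenvalues are less than $\delta^{-p}$ for some $\delta>0$. Then $\|Tu\|_p>\|u\|_p$ whenever $0<\|u\|_p\le\delta$. The compact set $\mathcal C_\delta=\{u\in\mathcal C:\|u\|_p\ge\delta\}$ is covered by the open sets $\{\ell_z\ne0\}$, $z\in\mathcal C_\delta$. Hence some finite family $\ell_{z_1},\dots,\ell_{z_m}$ has no common zero on it.

Let $\Sigma$ be the sphere $\{E_p=1\}$ of an $(m+1)$-dimensional subspace of $W^{1,p}_0(\Omega)$, and let $\sigma=\min_\Sigma\|u\|_p>0$. On the compact set $\{u\in\mathcal C:\sigma\le\|u\|_p\le\delta\}$ we have $\|Tu\|_p-\|u\|_p\ge c$ for some $c>0$. So $T^n(\Sigma)\subset\mathcal C_\delta$ once $nc\ge\delta$. Then $u\mapsto(\ell_{z_i}(T^nu))_{i=1}^m$ is an odd continuous map from $\Sigma$ to $\R^m\setminus\{0\}$, contrary to the Borsuk--Ulam theorem.
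\end{proof}

\section{The limit as $p\to\infty$}\label{S4}

The geometry of the problem is contained in one property of the function \eqref{w}.

\begin{lemma}\label{max}
We have $w\in W^{1,\infty}_0(\Omega)$, $E_\infty(w)\le1$, and
\[
|u|\le E_\infty(u)\,w\quad\text{for every }u\in W^{1,\infty}_0(\Omega).
\]
Consequently $1/\Lambda=\|w\|_\infty=\min\{R_\Omega,K_\Omega+b,K_\Omega+1\}$.
\end{lemma}

\begin{proof}
As a minimum of nonnegative $1$-Lipschitz functions, $w$ is nonnegative and $1$-Lipschitz. The term $k=0$ shows that it vanishes in $\Omega^c$. If $|x-y|\le R_J$, then $d(x)-(k+1)R_J\le d(y)-kR_J$ for every $k$, and so $w(x)\le w(y)+1$. Hence $E_\infty(w)\le1$.

Now fix $u$, $x$ and $k$. Let $z$ be a point of $\Omega^c$ nearest to $x$, and take $y$ on the segment $[x,z]$ with $|y-z|=(d(x)-kR_J)_+$. Then $y$ is reached from $x$ in $k$ steps of length at most $R_J$, and $u(z)=0$. Therefore
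\[
|u(x)|\le k\,[u]_J+(d(x)-kR_J)_+\|\nabla u\|_\infty.
\]
Minimizing over $k$ gives $|u|\le E_\infty(u)w$.

It follows that $\Lambda\ge1/\|w\|_\infty$, and $u=w$ gives equality. Finally, $w$ is a nondecreasing function of $d$, so $\|w\|_\infty=\min_k\{k+(R_\Omega-kR_J)_+\}$. The expression in braces is affine in $k$ for $k\le K_\Omega$ and equals $k$ for $k>K_\Omega$. Its minimum is thus attained at $0$, $K_\Omega$ or $K_\Omega+1$, where its values are $R_\Omega$, $K_\Omega+b$ and $K_\Omega+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $E_\infty(w)\le1$ and $w(x)-w(y)=0$ unless $x$ or $y$ lies in $\Omega$, we have $E_p(w)\le3|\Omega|$. Thus
\begin{equation}\label{upper}
\lambda_1(p)^{1/p}\le\frac{(3|\Omega|)^{1/p}}{\|w\|_p}\longrightarrow\frac1{\|w\|_\infty}=\Lambda.
\end{equation}

Let $p_n\to\infty$. As $\|\nabla u_p\|_p\le\lambda_1(p)^{1/p}$, H\"older's inequality and \eqref{upper} bound $u_{p_n}$ in $W^{1,N+1}_0(\Omega)$ for large $n$. This space embeds compactly in $C(\overline\Omega)$. Along a subsequence, then, $u_{p_n}\to u_\infty$ uniformly in $\R^N$ and $\lambda_1(p_n)^{1/p_n}\to L\le\Lambda$.

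From $E_p(u_p)=\lambda_1(p)$ and the translation estimate $\|D_hu\|_p\le|h|\,\|\nabla u\|_p$ we have
\[
\|u_p\|_p=1,\quad
\|D_hu_p\|_p\le|h|\,\lambda_1(p)^{1/p},\quad
\int_\Omega\int_{\R^N}|D_hu_p(x)|^pJ(h)\,dh\,dx\le\lambda_1(p).
\]
Apply Lemma \ref{norms} to the first two relations with the measure $dx$ on $\Omega$, and to the third with $J(h)\,dh\,dx$. For all $x\in\Omega$ we obtain
\[
\|u_\infty\|_\infty=1,\qquad
|D_hu_\infty(x)|\le L|h|\ \ (h\in\R^N),\qquad
|D_hu_\infty(x)|\le L\ \ (|h|\le R_J).
\]
Since $u_\infty=0$ in $\Omega^c$, this says that $u_\infty\in W^{1,\infty}_0(\Omega)$ and $E_\infty(u_\infty)\le L$. By the definition of $\Lambda$,
\[
\Lambda\le E_\infty(u_\infty)\le L\le\Lambda.
\]
The sequence $p_n$ was arbitrary, so $\lambda_1(p)^{1/p}\to\Lambda$. The value of $\Lambda$ is given by Lemma \ref{max}.
\end{proof}

\section{The limit equation}\label{S5}

We use the notion of solution from \cite{DFR}. Let $x_0\in U\subset\Omega$ with $U$ open, and let $\phi\in C^2(U)$ satisfy $\phi(x_0)=u(x_0)$. Let $v$ equal $\phi$ in $U$ and $u$ outside $U$. A continuous function $u$ is a viscosity solution if $\max\{M_1(v),M_2(v)\}$ is nonpositive at $x_0$ whenever $v\ge u$, and nonnegative at $x_0$ whenever $v\le u$.

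\begin{proof}[Proof of Theorem \ref{T3}]
Let $u_n=u_{p_n}\to u$ uniformly. We may assume $p_n>N+4$, so that $u_n$ is continuous. Clearly $u=0$ in $\Omega^c$. Given $x_0$, $\phi$ and $v$ as above, put
\[
g=|\nabla\phi(x_0)|,\qquad P(v)=\max\{\Lambda v(x_0),\mathcal L^+v(x_0)\},\qquad Q(v)=-\mathcal L^-v(x_0),
\]
and define $P(u)$ and $Q(u)$ in the same way. At $x_0$, with $P=P(v)$ and $Q=Q(v)$,
\[
M_1(v)=Q-\max\{P,g\},\qquad M_2(v)=\min\{g-\max\{P,Q\},\,-\Delta_\infty\phi\}.
\]

Let $\psi=\phi+|x-x_0|^4$ if $v\ge u$, and $\psi=\phi-|x-x_0|^4$ if $v\le u$. Let $x_n\to x_0$ be the points given by Lemma \ref{contact} for the equation \eqref{local}. The right side of that equation at $x_n$ is $P_n-Q_n$, where
\begin{align*}
P_n&=\lambda_1(p_n)u_n(x_n)^{p_n-1}+2\int_{\R^N}(D_hu_n(x_n))_+^{p_n-1}J(h)\,dh,\\
Q_n&=2\int_{\R^N}(-D_hu_n(x_n))_+^{p_n-1}J(h)\,dh.
\end{align*}
Since $D_hu_n(x_n)\to D_hu(x_0)$ uniformly in $h$, Lemma \ref{norms} and Theorem \ref{T2} give
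\[
P_n^{1/(p_n-1)}\to P(u),\qquad Q_n^{1/(p_n-1)}\to Q(u).
\]
The third sequence is
\[
S_n=-\Delta_{p_n}\psi(x_n)=-(p_n-2)|\nabla\psi|^{p_n-4}\Big(\Delta_\infty\psi+\frac{|\nabla\psi|^2\Delta\psi}{p_n-2}\Big)\Big|_{x=x_n}.
\]
The last factor tends to $\Delta_\infty\phi(x_0)$. Hence $\limsup|S_n|^{1/(p_n-1)}\le g$. If $\Delta_\infty\phi(x_0)\ne0$, then $|S_n|^{1/(p_n-1)}\to g$, and $S_n$ eventually has the sign of $-\Delta_\infty\phi(x_0)$.

Suppose $v\ge u$. Lemma \ref{contact} gives $S_n+Q_n\le P_n$. Taking $(p_n-1)$-th roots, we find, with $P=P(u)$ and $Q=Q(u)$,
\[
Q\le\max\{P,g\},\qquad\text{and}\qquad g\le P\ \text{ if }\Delta_\infty\phi(x_0)<0.
\]
Replacing $u$ by $v$ can only raise $P$ and lower $Q$, so both statements persist. The first is $M_1(v)\le0$, and the second gives $M_2(v)\le0$.

Suppose $v\le u$. Now $P_n\le S_n+Q_n$, and in the same way
\[
P\le\max\{Q,g\},\qquad\text{and}\qquad\max\{P,g\}\le Q\ \text{ if }\Delta_\infty\phi(x_0)>0.
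\]
Replacing $u$ by $v$ can only lower $P$ and raise $Q$, so these hold for $v$ too. Assume $M_1(v)<0$, that is, $Q<\max\{P,g\}$. Then the second statement gives $\Delta_\infty\phi(x_0)\le0$. The first gives $Q<\max\{P,g\}\le\max\{Q,g\}$, whence $g\ge\max\{P,Q\}$. Therefore $M_2(v)\ge0$.
\end{proof}

\end{document}
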